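\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Internal controllability for KP-II: a short proof]{A short proof of internal controllability for the Kadomtsev-Petviashvili II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rivas and Sun proved by semiclassical analysis that the linear KP-II equation on $\T^2$ is exactly controllable in $L^2$, in any time, from any vertical strip. We give an elementary proof of about one page. The control Gramian is an invertible diagonal operator plus a compact one, and its kernel is trivial because exponentials are linearly independent. The local nonlinear result and the negative result for horizontal strips are also recovered.
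\end{abstract}

\maketitle

\section{Introduction}

The KP-II equation
\begin{equation}\label{kp}
\partial_tu+\partial_x^3u+\partial_x^{-1}\partial_y^2u+u\partial_xu=0
\end{equation}
goes back to Kadomtsev and Petviashvili \cite{KP}. It describes long waves of Korteweg-de Vries (KdV) type with a weak dependence on the transverse variable $y$. We consider it on $\T^2$, $\T=\R/2\pi\Z$, in the space
$$
L_0^2=\Big\{u\in L^2(\T^2):\int_\T u(x,y)\,dx=0\text{ for a.e. }y\Big\},
$$
where $\partial_x^{-1}$ is the multiplier $1/(ik)$.

The Cauchy problem for \eqref{kp} is globally well-posed in $L_0^2$ by a theorem of Bourgain \cite{B93}. We refer to Molinet, Saut and Tzvetkov \cite{MST} for the cylinder $\R\times\T$, and to Herr, Schippa and Tzvetkov \cite{HST} for periodic data below $L^2$.

Our subject is the internal control problem of Rivas and Sun \cite{RS}. Fix an interval $(a,b)\subset\T$ and a function $g$ with
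$$
g\in C(\T),\qquad g\geq0,\qquad \{g>0\}=(a,b),\qquad \int_\T g=1.
$$
In \cite{RS}, $g$ is also required to be $C^2$. Controls act on the vertical strip $(a,b)\times\T$ and on the horizontal strip $\T\times(a,b)$ respectively through
\begin{align}
\G h(x,y)&=g(x)\Big(h(x,y)-\int_\T g(x')h(x',y)\,dx'\Big),\label{G}\\
\K h(x,y)&=g(y)\Big(h(x,y)-\int_\T g(y')h(x,y')\,dy'\Big).\label{K}
\end{align}
The three theorems below are those of \cite{RS}. The main one is about the linear system
\begin{equation}\label{linear}
\partial_tu+\partial_x^3u+\partial_x^{-1}\partial_y^2u=\G h,\qquad u|_{t=0}=u_0.
\end{equation}

\begin{theorem}\label{positive}
For every $T>0$ and all $u_0,u_1\in L_0^2$, some control $h\in L^2((0,T);L^2(\T^2))$ steers the solution of \eqref{linear} to $u(T)=u_1$.
\end{theorem}

Together with Bourgain's estimates, it gives a local result for
\begin{equation}\label{full}
\partial_tu+\partial_x^3u+\partial_x^{-1}\partial_y^2u+u\partial_xu=\G h,\qquad u|_{t=0}=u_0.
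\end{equation}

\begin{theorem}\label{nonlinear}
For every $T>0$ there is $R>0$ with the following property. If $u_0,u_1\in L_0^2$ have norm at most $R$, some control $h\in L^2((0,T);L^2(\T^2))$ steers the solution of \eqref{full} to $u(T)=u_1$.
\end{theorem}

The situation is different for
\begin{equation}\label{horizontal}
\partial_tu+\partial_x^3u+\partial_x^{-1}\partial_y^2u=\K h,\qquad u|_{t=0}=u_0.
\end{equation}

\begin{theorem}\label{negative}
For every $T>0$ and $u_0\in L_0^2$ there is $u_1\in L_0^2$ such that no control $h\in L^2((0,T);L_0^2)$ steers the solution of \eqref{horizontal} to $u(T)=u_1$.
\end{theorem}

In \cite{RS}, Theorem \ref{positive} is reduced to a family of one-dimensional observability inequalities, which must hold uniformly in the transverse frequency. High frequencies are treated by a Littlewood-Paley decomposition, semiclassical rescaling in three regimes, Egorov's theorem and the sharp G\aa rding inequality. The remainder is removed by two contradiction arguments, the second of which needs a commutator estimate and Ingham's inequality. Sun \cite{Sun} extended this scheme to the linear KP-I equation. Other dispersive equations on $\T^2$ have been studied by the moment method in \cite{VP}; see also \cite{CKP} for the Zakharov-Kuznetsov equation.

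We use none of these tools. Shifting the horizontal frequency $k$ by a fixed $m\neq0$ changes the time frequency $k^3-l^2/k$ by an amount that tends to infinity with $|k|+|l|$. Hence each off-diagonal of the control Gramian is a compact operator \emph{on the whole two-dimensional space}, and no question of uniformity in $l$ arises. The Fredholm alternative then leaves only injectivity, which takes a few lines.

Several ingredients are borrowed. The Gramian comes from the Hilbert Uniqueness Method of Lions \cite{Li}. The lower bound for its diagonal is that of Russell and Zhang \cite{RZ} for KdV, and it also appears in \cite{RS}. Expanding a square and discarding the off-diagonal terms at high frequency is a classical device for lacunary series \cite[Chapter V]{Zy}. Niu, Wang and Xiang \cite{NWX} applied it to the control of KdV on $\T$ from measurable sets, with an operator of the form \eqref{G}, and then added the low modes one at a time. Theirs is the closest argument that we know. Our injectivity step is a shortened form of the uniqueness argument of Bardos, Lebeau and Rauch \cite{BLR}, which \cite{RS} uses as well. The passage to Theorem \ref{nonlinear} is the usual fixed point argument, as in \cite{RS}, and we claim no novelty for it.

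Section 2 fixes the notation and records the frequency estimate. Theorems \ref{positive}, \ref{nonlinear} and \ref{negative} are proved in Sections 3, 4 and 5 respectively.

\section{Notations and Preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of the complex space $L^2(\T^2)$. They are normalized so that the functions $e_{k,l}=e^{i(kx+ly)}$ are orthonormal, and we set $\widehat\phi(k,l)=(\phi,e_{k,l})$. The $e_{k,l}$ with $k\neq0$ form a basis of $L_0^2$. The free flow is the unitary group on $L_0^2$ given by
$$
S(t)e_{k,l}=e^{it\Omega(k,l)}e_{k,l},\qquad \Omega(k,l)=k^3-\frac{l^2}{k}.
$$
With the notation $\I F(t)=\int_0^tS(t-s)F(s)\,ds$, the solution of \eqref{linear} is $u=S(\cdot)u_0+\I\G h$.

The operator $\G$ is bounded and self-adjoint on $L^2(\T^2)$. Its range lies in $L_0^2$ because $\int_\T g=1$, and
\begin{equation}\label{Ge}
\G e_{k,l}=g(x)\big(e^{ikx}-\gamma_k\big)e^{ily},\qquad \gamma_k=\int_\T g(x)e^{ikx}\,dx.
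\end{equation}

The next lemma rests on a special case of the well-known resonance identity for KP-II (see \cite{B93}).

\begin{lemma}\label{gap}
If $k$, $m$ and $k+m$ are nonzero integers and $l\in\Z$, then
$$
|\Omega(k+m,l)-\Omega(k,l)|\geq 2(|k|+|l|)-|m|^3.
$$
\end{lemma}

\begin{proof}
Put $p=k(k+m)$, so that $|p|\geq|k|\geq1$. Then
\begin{equation}\label{resonance}
\Omega(k+m,l)-\Omega(k,l)=m^3+m\Big(3p+\frac{l^2}{p}\Big),
\end{equation}
and $|3p+l^2/p|=3|p|+l^2/|p|\geq2|p|+2|l|$.
\end{proof}

We also recall the estimates behind Bourgain's well-posedness theorem. They are used only in Section 4.

\begin{proposition}[Bourgain \cite{B93}]\label{bourgain}
Let $0<T\leq1$. There are a Banach space $X_T$, continuously embedded in $C([0,T];L_0^2)$, and a constant $C$ such that
\begin{align}
\|S(\cdot)\phi+\I F\|_{X_T}&\leq C\big(\|\phi\|+\|F\|_{L^2((0,T);L_0^2)}\big),\label{lin}\\
\|\I\partial_x(uv)\|_{X_T}&\leq C\|u\|_{X_T}\|v\|_{X_T}\label{bilin}
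\end{align}
for all $\phi\in L_0^2$, $F\in L^2((0,T);L_0^2)$ and $u,v\in X_T$.
\end{proposition}

Here $X_T$ is the weighted Fourier restriction space, written $X_T^{0,1/2,b_1}\cap Z_T^{0,1/2}$ in \cite{RS}, where the presentation of \cite{MST} is followed. Estimate \eqref{lin} holds because the norm of $u$ in $X_T$ is dominated by that of $S(-t)u(t)$ in $H^1((0,T);L_0^2)$. Estimate \eqref{bilin} is Bourgain's bilinear estimate in Duhamel form. As usual, solutions of \eqref{full} are solutions of the Duhamel equation that belong, locally in time, to this class.

\section{Linear controllability on a vertical strip}

For $T>0$, the Gramian of \eqref{linear} is the bounded operator on $L_0^2$ defined by
\begin{equation}\label{gramian}
\Lambda_T\phi=\int_0^TS(-t)\G^2S(t)\phi\,dt.
\end{equation}
It is nonnegative, since
\begin{equation}\label{form}
(\Lambda_T\phi,\phi)=\int_0^T\|\G S(t)\phi\|^2\,dt.
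\end{equation}

\begin{proposition}\label{observability}
For every $T>0$, the operator $\Lambda_T$ is invertible on $L_0^2$. Equivalently, there is $C_T>0$ such that
$$
\|\phi\|^2\leq C_T\int_0^T\|\G S(t)\phi\|^2\,dt\qquad\text{for all }\phi\in L_0^2.
$$
\end{proposition}

We prove this in two steps, and then write down the control.

\subsection{Reduction to unique continuation}

Let $D$ be the diagonal part of $\G^2$, that is, the bounded operator on $L_0^2$ with
$$
De_{k,l}=\|\G e_{k,l}\|^2e_{k,l}.
$$

\begin{lemma}\label{compact}
The operator $D$ is invertible, and $\Lambda_T-TD$ is compact for every $T>0$.
\end{lemma}

\begin{proof}
For $k\neq0$ we have $|\gamma_k|<1$, because $g$ is a probability density and $e^{ikx}$ is not constant on $(a,b)$. Since $\gamma_k\to0$ as $|k|\to\infty$, it follows that $\gamma:=\sup_{k\neq0}|\gamma_k|<1$. By \eqref{Ge}, $\|\G e_{k,l}\|\geq(1-\gamma)\|g\|$. Thus $D$ is invertible.

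The definitions of $\G$, $\Lambda_T$ and $D$ make sense for any real $g\in C(\T)$ with integral $1$. The operator $\G$ depends continuously, in operator norm, on $g\in C(\T)$, and therefore so do $\Lambda_T$ and $D$. Norm limits of compact operators are compact. So, replacing $g$ by its Fej\'er means, it suffices to prove compactness when $g$ is a trigonometric polynomial, say of degree $N$.

In that case $\gamma_k=0$ for $|k|>N$, so by \eqref{Ge} each $\G e_{k,l}$ is a combination of the $e_{j,l}$ with $|j-k|\leq2N$. Inserting $e_{k,l}$ in \eqref{gramian} gives
$$
(\Lambda_T-TD)e_{k,l}=\sum_{0<|m|\leq4N}w_m(k,l)\,e_{k+m,l},
$$
where $w_m(k,l)=0$ if $k+m=0$, and otherwise
$$
w_m(k,l)=(\G^2e_{k,l},e_{k+m,l})\int_0^Te^{it(\Omega(k,l)-\Omega(k+m,l))}\,dt.
$$
The first factor is bounded by $\|\G\|^2$, and $|\int_0^Te^{it\tau}dt|\leq2/|\tau|$. By Lemma \ref{gap}, for each fixed $m\neq0$,
$$
w_m(k,l)\to0\qquad\text{as }|k|+|l|\to\infty.
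$$
The weighted shift $e_{k,l}\mapsto w_m(k,l)e_{k+m,l}$ is therefore the norm limit of its finite rank truncations. Hence $\Lambda_T-TD$ is a finite sum of compact operators.
\end{proof}

By the Fredholm alternative, for every $T>0$ the kernel of $\Lambda_T$ is finite dimensional, and $\Lambda_T$ is invertible if this kernel is trivial. Proposition \ref{observability} thus follows from the next lemma.

\subsection{Unique continuation}

\begin{lemma}\label{injective}
For every $T>0$, $\ker\Lambda_T=\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{gramian} and \eqref{form}, $\phi\in\ker\Lambda_T$ if and only if $\G S(t)\phi=0$ for all $t\in[0,T]$. Take such a $\phi$. For $0\leq s\leq T/2$, the function $S(s)\phi$ lies in $\ker\Lambda_{T/2}$. Write $S(s)\phi=\sum_{j=1}^nc_j(s)\psi_j$ in a basis $\psi_1,\dots,\psi_n$ of that space. Taking Fourier coefficients,
$$
e^{is\Omega(k,l)}\,\widehat\phi(k,l)=\sum_{j=1}^nc_j(s)\,\widehat{\psi_j}(k,l),\qquad 0\leq s\leq T/2.
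$$
So whenever $\widehat\phi(k,l)\neq0$, the function $s\mapsto e^{is\Omega(k,l)}$ belongs to the span of $c_1,\dots,c_n$. Exponentials with distinct frequencies are linearly independent on any interval. Hence $\Omega$ takes at most $n$ values on the support of $\widehat\phi$.

For fixed $l$ and $\tau$, the equation $\Omega(k,l)=\tau$ reads $k^4-\tau k-l^2=0$ and has at most four solutions. Consequently each
$$
\phi_l(x)=\sum_{k\neq0}\widehat\phi(k,l)e^{ikx}
$$
is a trigonometric polynomial. Now $\G\phi=0$ gives $g\,(\phi_l-\int_\T g\phi_l)=0$. Thus $\phi_l$ is constant on $(a,b)$, and hence on $\T$. Its mean is zero, so $\phi_l=0$ for every $l$.
\end{proof}

\subsection{The control operator}

Theorem \ref{positive} is contained in the following statement.

\begin{proposition}\label{operator}
Let $T>0$. The formula
$$
\Upsilon(u_0,u_1)(t)=\G S(t)\Lambda_T^{-1}\big(S(-T)u_1-u_0\big)
$$
defines a bounded linear map $\Upsilon:L_0^2\times L_0^2\to C([0,T];L_0^2)$. The solution of \eqref{linear} with $h=\Upsilon(u_0,u_1)$ satisfies $u(T)=u_1$. If $u_0$ and $u_1$ are real, so is $h$.
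\end{proposition}

\begin{proof}
Boundedness follows from Proposition \ref{observability}. By Duhamel's formula,
$$
S(-T)u(T)=u_0+\int_0^TS(-t)\G h(t)\,dt=u_0+\Lambda_T\Lambda_T^{-1}\big(S(-T)u_1-u_0\big)=S(-T)u_1.
$$
The last assertion holds because $\G$ and $S(t)$ commute with complex conjugation.
\end{proof}

\begin{remark}
The frequencies $\Omega(\cdot,l)$ satisfy no uniform gap condition, even far from the origin, since $\Omega(k,k^2)=\Omega(-k,k^2)=0$ for every $k\neq0$. By Lemma \ref{gap}, only finitely many such coincidences occur at a given distance $m$ from the diagonal, and this is why they need no separate treatment. The sign in \eqref{resonance} is essential. For KP-I the bracket becomes $3p-l^2/p$, which stays bounded when $l$ is the integer nearest to $\sqrt3\,p$. So our argument does not give the theorem of \cite{Sun}.
\end{remark}

\section{Local controllability of the nonlinear equation}

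\begin{proof}[Proof of Theorem \ref{nonlinear}]
Suppose first that $T\leq1$, and set
$$
L(\phi,\psi)=S(\cdot)\phi+\I\G\Upsilon(\phi,\psi),\qquad Q(u)=-\tfrac12\I\partial_x(u^2).
$$
By Proposition \ref{operator} and \eqref{lin}, $L$ is a bounded linear map from $L_0^2\times L_0^2$ to $X_T$. Moreover $L(\phi,\psi)$ equals $\phi$ at $t=0$ and $\psi$ at $t=T$. Define
$$
\Gamma(u)=L\big(u_0,\,u_1-Q(u)(T)\big)+Q(u),\qquad u\in X_T.
$$
A fixed point $u$ of $\Gamma$ solves \eqref{full} with $h=\Upsilon(u_0,u_1-Q(u)(T))$, and it satisfies $u(T)=u_1$.

Let $\|u_0\|,\|u_1\|\leq R$. By \eqref{bilin} and the embedding of $X_T$ in $C([0,T];L_0^2)$, there is a constant $A$, depending only on $T$ and $g$, such that
\begin{align*}
\|\Gamma(u)\|_{X_T}&\leq A\big(R+\|u\|_{X_T}^2\big),\\
\|\Gamma(u)-\Gamma(v)\|_{X_T}&\leq A\big(\|u\|_{X_T}+\|v\|_{X_T}\big)\|u-v\|_{X_T}.
\end{align*}
Take $R=1/(8A^2)$. Then $\Gamma$ maps the ball $\{\|u\|_{X_T}\leq2AR\}$ into itself with Lipschitz constant at most $1/2$, so it has a fixed point. For real data the iterates $\Gamma^n(0)$ are real, and hence so are $u$ and $h$.

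If $T>1$, take the radius $R$ obtained for time $1/2$. Steer $u_0$ to $0$ on $[0,1/2]$, keep $u=h=0$ until time $T-1/2$, and steer $0$ to $u_1$ on $[T-1/2,T]$.
\end{proof}

\section{Non controllability on a horizontal strip}

\begin{proof}[Proof of Theorem \ref{negative}]
By \eqref{K}, $\int_\T\K h(x,y)\,dy=0$. The Fourier modes with $l=0$ of a solution of \eqref{horizontal} therefore evolve freely, whatever the control. In particular $u_1=S(T)u_0+\cos x$ cannot be reached.
\end{proof}

This obstruction comes from the form of $\K$. The Gaussian wave packets constructed in \cite{RS} show more: observability also fails when the full restriction of the solution to the strip is observed. The reason, identified there, is that waves with large $k$ move slowly in $y$. A fixed profile is enough to see this.

\begin{proposition}
Suppose that $[a,b]\neq\T$, and let $\omega=\T\times(a,b)$. There are $\phi_k\in L_0^2$, $k\geq1$, with $\|\phi_k\|=1$ and
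$$
\lim_{k\to\infty}\int_0^T\|\mathbf{1}_\omega S(t)\phi_k\|^2\,dt=0\qquad\text{for every }T>0.
$$
\end{proposition}

\begin{proof}
Choose $\chi\in C^\infty(\T)$ vanishing on $(a,b)$, normalized so that $\phi_k=e^{ikx}\chi(y)$ has norm $1$. Since $\phi_k=0$ on $\omega$ and $|e^{-itl^2/k}-1|\leq|t|\,l^2/k$, Parseval's identity gives
\[
\|\mathbf{1}_\omega S(t)\phi_k\|\leq\|S(t)\phi_k-e^{itk^3}\phi_k\|\leq\frac{|t|}{k}\,\|\chi''\|.\qedhere
\]
\end{proof}

\end{document}
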